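\documentclass[aps,letterpaper,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tg}{\tilde g}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\nn}{\mathsf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\dt}{\Delta t}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Convergent Generalized Harmonic Evolution Scheme for Asymptotically AdS$_5$ Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cauchy evolution in asymptotically anti-de Sitter (AdS) spacetimes has relied on gauge conditions whose stability is established by experiment. We construct a fully discrete generalized harmonic scheme for gravity coupled to a massless scalar in global AdS$_5$, and prove that it is stable and convergent. No symmetry or smallness is assumed, and black hole interiors may be excised. The scheme rests on explicit source functions for which the field equations lose all their singular boundary terms and become a smooth quasilinear wave system on $\mathbb R\times S^9$. With polynomials of degree about $N$ in space and Runge--Kutta steps $\dt$ in time, the error is $O(\dt^3+N^{-M})$ for every $M$, in every $C^k$ norm up to the conformal boundary. The stress tensor of the dual conformal field theory is a boundary value of the evolved fields and converges at the same rate. About pure AdS$_5$ we diagonalize the linearized scheme and show that it has no growing modes, whether physical, gauge or constraint-violating.
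\end{abstract}

\maketitle

\section{Introduction}

Gauge/gravity duality~\cite{Mal,GKP,Wit} turns questions about strongly coupled field theories far from equilibrium into time-dependent problems for the Einstein equations with a negative cosmological constant. Most of these problems have to be solved numerically. The field theory observables are read off at the conformal boundary, which is where the equations are singular. It therefore matters whether a numerical solution can be trusted there.

Two methods are in common use. One is characteristic evolution, reviewed in~\cite{CY}. The other is Cauchy evolution in generalized harmonic (GH) form~\cite{Pre}, which Bantilan, Pretorius and Gubser~\cite{BPG} adapted to AdS$_5$ with an $SO(3)$ symmetry. They found that the source functions cannot be chosen freely at the boundary, and arrived empirically at a stable choice. Their expansion of the equations contains divergent terms that must cancel, and they left open why truncation error does not spoil the cancellation. They observed second-order convergence for the metric, and roughly first-order convergence for quantities extrapolated to the boundary. The method was later carried over to Cartesian coordinates~\cite{BFKR}, and to AdS$_4$ without symmetry by Bantilan, Figueras and Rossi~\cite{BFR,Ros}. In these works the evidence for stability comes from simulations. On the analytic side, local existence in vacuum was proved by Friedrich~\cite{Fri} in four dimensions and by Enciso and Kamran~\cite{EK} in four or more. Discretizations have been analyzed for linearizations of the Einstein equations about flat space~\cite{CHH} and for quasilinear wave equations with regular coefficients~\cite{GLMRS}. We know of no convergence theorem for a discretization of the nonlinear Einstein equations on a domain that reaches the AdS boundary.

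This paper proves such a theorem in the setting of~\cite{BPG}, with the symmetry removed. We give source functions, evolution variables and one constraint addition for which the divergent terms cancel identically, whether or not the fields solve the equations or the constraints. The boundary then behaves as an axis of rotation in a space of higher dimension, and needs no boundary condition. A Galerkin discretization inherits the energy estimate of that space.

Several ingredients have precedents. Treating the boundary like an axis goes back to~\cite{BPG}, and reading a Bessel operator as a radial Laplacian is a classical device. The square of a boundary defining function is the natural coordinate for even asymptotically hyperbolic metrics~\cite{Gui}. At the linear level our gauge is a relative of Metsaev's modified de Donder gauge~\cite{Met}, which decouples the components of the graviton but gives them different Bessel indices. Gauge and constraint terms have been used to tune the behavior at a de Sitter boundary in~\cite{Rin,HV}. The convergence proof uses Strang's method of high-order approximate solutions~\cite{Str,HL} and Tadmor's estimate for third-order Runge--Kutta methods~\cite{Tad}. What we add is the regular form of the nonlinear equations, the scheme built on it, and the error and stability theorems for that scheme.

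The paper is arranged as follows. Sec.~\ref{sec:aads} sets up the coordinates and the class of spacetimes, and Sec.~\ref{sec:id} constructs initial data of arbitrary amplitude. Sec.~\ref{sec:evo} gives the gauge and proves that the equations are regular in it. The discretization is defined in Sec.~\ref{sec:num}. Sec.~\ref{sec:res} contains the main result, Theorem~\ref{thm:conv}, its consequence for the boundary stress tensor, and the analysis about pure AdS$_5$. The appendices contain the linearized equations, the propagation of the constraints, and some polynomial estimates. All results are analytic, and no simulations are reported. We set $G=c=L=1$, where $L$ is the AdS radius.

\section{Gravity in Asymptotically AdS$_5$ Spacetimes}\label{sec:aads}

\subsection{Coordinates}

The equations to be solved are
\begin{equation}\label{efe}
E_{\mu\nu}\equiv R_{\mu\nu}+4g_{\mu\nu}-8\pi\,\partial_\mu\phi\,\partial_\nu\phi=0,\qquad \Box_g\phi=0 .
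\end{equation}
We use Klein coordinates $x^\mu=(t,X^a)$, $a=1,\dots,4$, in which space is the unit ball and $|X|=r/\sqrt{1+r^2}$, with $r$ the usual global radius. Put
\begin{equation}
\sigma=z^2=1-|X|^2=\frac1{1+r^2},\qquad X_\mu=X^\mu=(0,X^a).
\end{equation}
The AdS$_5$ metric is $\hat g=m/\sigma$, where $m=-dt^2+\gamma$ and $\gamma=dX\cdot dX+dz^2$ is the round metric on a hemisphere of $S^4$. Thus $m^{00}=-1$ and $m^{ab}=\delta^{ab}-X^aX^b$. Let $D$ be the connection of $m$, and let $\nn_\mu=\partial_\mu z=-X_\mu/z$. Then
\begin{equation}\label{bg}
D_\mu D_\nu X^a=-X^a\gamma_{\mu\nu},\qquad D_\mu\nn_\nu=-z\gamma_{\mu\nu},\qquad m^{\mu\nu}\nn_\nu=-zX^\mu,\qquad m^{\mu\nu}\nn_\mu\nn_\nu=1-z^2 .
\end{equation}
We also use the vector fields $V^\mu=m^{\mu\nu}\partial_\nu$. Below, \emph{smooth} means smooth in $(t,X)$ up to and including the boundary $\sigma=0$.

Near the boundary it is convenient to use coordinates $(z,x^i)$, where $x^i$ stands for $t$ and three angles. A smooth function is the same thing as a smooth even function of $z$~\cite{Whi}. Let $T$ be a symmetric tensor that is invariant under $z\to-z$. Since $z\,dz=-X\cdot dX$, its Klein components are $\sigma^k$ times smooth functions exactly when
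\begin{equation}\label{conv}
T_{ij}=O(z^{2k}),\qquad T_{zi}=O(z^{2k+1}),\qquad T_{zz}=O(z^{2k+2}).
\end{equation}
For a one-form the conditions are $T_i=O(z^{2k})$ and $T_z=O(z^{2k+1})$.

\subsection{Fall-off and Excision}\label{sec:falloff}

We consider fields of the form
\begin{equation}\label{ansatz}
g=\hat g+\sigma\,U_{\mu\nu}dx^\mu dx^\nu,\qquad \phi=\sigma^2\Phi,\qquad u\equiv(U_{\mu\nu},\Phi)\ \text{smooth}.
\end{equation}
The conformal metric is $\tg=\sigma g=m+h$, with $h=\sigma^2U$.

The fall-off used in~\cite{BPG}, following~\cite{HT}, is $r^{-6}$, $r^{-5}$ and $r^{-2}$ for the $rr$, $ri$ and $ij$ components of $g-\hat g$, and $r^{-4}$ for $\phi$. When the coefficients of these powers are smooth in $1/r^2$, it allows one more term than~(\ref{ansatz}), namely $\frac12\psi\,d\sigma^2$ with $\psi$ smooth. This term is removed by the map
\begin{equation}\label{shift}
X\mapsto\big(1+\tfrac14\sigma^3\psi\big)X,
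\end{equation}
which is a diffeomorphism once $\psi$ is cut off outside a thin collar of the boundary. Indeed, $\hat g=\sigma^{-1}(-dt^2+dX\cdot dX)+\frac14(d\ln\sigma)^2$, and~(\ref{shift}) changes $\ln\sigma$ by $-\frac12\sigma^2\psi+O(\sigma^3)$. It therefore changes $\hat g$ by $-\frac12\psi\,d\sigma^2+O(\sigma)$. Evenness in $1/r$ is the usual property of the Fefferman--Graham expansion with a four-dimensional boundary~\cite{dHSS}.

The spatial domain $\Omega$ is the closed unit ball, from which we may remove finitely many open regions with smooth boundaries and disjoint closures in the interior. Let $\alpha$ and $\beta^a$ be the lapse and shift of $\tg$, and put
\begin{equation}
c^{ab}=\alpha^2\tg^{ab}+\beta^a\beta^b ,
\end{equation}
which is $\alpha^2$ times the inverse spatial metric. We call $U$ \emph{admissible} if $\tg$ is Lorentzian with space-like $t$ slices for $\sigma>0$, and if on the excision surfaces
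\begin{equation}\label{outflow}
\beta^as_a+\sqrt{c^{ab}s_as_b}<0 .
\end{equation}
Here $s_a$ is the conormal pointing out of $\Omega$. Condition~(\ref{outflow}) is the usual requirement for excision: all characteristics leave the domain.

\subsection{The Boundary Stress Tensor}

By~(\ref{conv}), $h_{zi}=O(z^5)$ and $h_{zz}=O(z^6)$. The Fefferman--Graham coordinates of $g$ and of $\hat g$ thus differ by $O(z^7)$ radially and by $O(z^6)$ tangentially, which does not affect the fourth-order coefficient of the metric. That coefficient differs from its AdS$_5$ value by the pullback $U_{ij}$ of $U$ to the boundary. The formula of~\cite{dHSS} then gives, with the Casimir term subtracted as in~\cite{BPG},
\begin{equation}\label{stress}
\langle T_{ij}\rangle_{\rm CFT}=\frac1{4\pi}\,U_{ij}\big|_{\sigma=0}.
\end{equation}

\subsection{The Nine-Sphere}\label{sec:lift}

Write $S^9=\{(X,y)\in\mathbb R^4\times\mathbb R^6:|y|^2=\sigma\}$, and let $\Omega^\sharp\subset S^9$ be the set where $X\in\Omega$. Smooth functions on $\Omega$ are the same as smooth $O(6)$-invariant functions on $\Omega^\sharp$. The AdS boundary becomes the three-sphere $y=0$, which lies in the \emph{interior} of $\Omega^\sharp$. On invariant functions the volume element is a constant times $\sigma^2d^4X$, and the Laplacian is
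\begin{equation}
\Delta=m^{ab}\partial_a\partial_b-9X^a\partial_a .
\end{equation}
The field $V^a$ lifts to the gradient of $X^a$ on $S^9$, which we denote by the same symbol. Polynomials in $X$ of degree at most $k$ are the sums of invariant spherical harmonics of degree at most $k$.

\section{Initial Data}\label{sec:id}

By an \emph{initial data set} we mean smooth values of $U_{\mu\nu}$, $\partial_tU_{ab}$, $\Phi$ and $\partial_t\Phi$ on $\Omega$ at $t=0$, with $U$ admissible, that satisfy the Hamiltonian and momentum constraints and
\begin{equation}\label{trace}
\tr U\equiv m^{\mu\nu}U_{\mu\nu}=0\qquad\text{at }\sigma=0 .
\end{equation}
The last condition only restricts the lapse. The time-symmetric conformal construction of~\cite{BPG} supplies such data at any amplitude.

\begin{proposition}\label{prop:id}
For every smooth $\Phi$ on the closed ball there is a time-symmetric initial data set that is isometric to $(\zeta^2\hat\gamma,\ \phi=\sigma^2\Phi)$, where $\hat\gamma=\gamma/\sigma$ and $\zeta\ge1$.
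\end{proposition}

\begin{proof}
The Hamiltonian constraint is $\hat\Delta\zeta+2\zeta-2\zeta^3+\frac{4\pi}3|d\phi|^2_{\hat\gamma}\,\zeta=0$, with $\hat\Delta=\sigma(m^{ab}\partial_a\partial_b-2X^a\partial_a)$. We have $\frac{4\pi}3|d\phi|^2_{\hat\gamma}=\sigma^4\rho$ with $\rho$ smooth and non-negative. For $\zeta=1+\sigma^2\psi$ the constraint, divided by $\sigma^3$, becomes
\begin{equation}
\big(m^{ab}\partial_a\partial_b-10X^a\partial_a-20\big)\psi-6\sigma\psi^2-2\sigma^3\psi^3+\sigma\rho\,(1+\sigma^2\psi)=0 .
\end{equation}
The differential operator is the Laplacian of $S^{10}$ on $O(7)$-invariant functions. Zero is a subsolution, and any constant $A>0$ with $\rho\le20A$ and $\rho\le2A^2$ is a supersolution. Monotone iteration on $S^{10}$ gives a smooth invariant solution $\psi\ge0$. Since $\zeta^2\hat\gamma=\hat\gamma+\frac12\psi\,d\sigma^2+O(\sigma)$, the map~(\ref{shift}) brings the data to the form~(\ref{ansatz}). Finally take $U_{0a}=0$ and $\partial_tU_{ab}=\partial_t\Phi=0$, and choose $U_{00}$ to satisfy~(\ref{trace}) and $\sigma^2U_{00}<1$.
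\end{proof}

Smoothness in $X$ accounts for the corner conditions at the boundary~\cite{HW}. The Gaussian profile of~\cite{BPG} contains odd powers of $1/r$, and would have to be replaced by an even one.

\section{Evolution}\label{sec:evo}

\subsection{Gauge Choice}

Let $f_\mu(t,X,u)$ be arbitrary smooth functions, for example zero. We choose the source functions
\begin{equation}\label{gauge}
H^\mu=\tg^{\mu\nu}\big(3X_\nu-\sigma F_\nu\big)-\sigma X^\mu\,\tg^{\alpha\beta}\gamma_{\alpha\beta},\qquad
F_\mu=-5\sigma^2X^aU_{a\mu}+\sigma^3f_\mu .
\end{equation}
They contain no derivatives of the metric. Let $\tn$ be the connection of $\tg$, let $\Gamma^\lambda_{\mu\nu}$ be the difference tensor of $\tn$ and $D$, and put $\Gamma_\mu=\tg_{\mu\lambda}\tg^{\alpha\beta}\Gamma^\lambda_{\alpha\beta}$. By~(\ref{bg}), the GH constraints are
\begin{equation}\label{C}
C_\mu\equiv g_{\mu\nu}\big(H^\nu-\Box_gx^\nu\big)=\Gamma_\mu-F_\mu,\qquad
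\Gamma_\mu=\tg^{\alpha\beta}\big(D_\alpha h_{\beta\mu}-\tfrac12D_\mu h_{\alpha\beta}\big).
\end{equation}
For any constant $\kappa$, our evolution equations are $\Box_g\phi=0$ and
\begin{equation}\label{reduced}
\cR_{\mu\nu}\equiv E_{\mu\nu}-\nabla_{(\mu}C_{\nu)}+\sigma^{-1}\partial_{(\mu}\sigma\;C_{\nu)}+\kappa\sigma\,\partial_{(\mu}t\;C_{\nu)}=0 .
\end{equation}
The term with $\kappa$ is optional constraint damping of the type introduced in~\cite{Gun}. The term before it is essential.

The conformal transformation law for the Ricci tensor reads
\begin{equation*}
R_{\mu\nu}=\tilde R_{\mu\nu}+3z^{-1}\tn_\mu\nn_\nu+\tg_{\mu\nu}\tg^{\alpha\beta}\big(z^{-1}\tn_\alpha\nn_\beta-4z^{-2}\nn_\alpha\nn_\beta\big).
\end{equation*}
With it, and with $\nabla_{(\mu}C_{\nu)}=\tn_{(\mu}C_{\nu)}+2z^{-1}\nn_{(\mu}C_{\nu)}-z^{-1}\tg_{\mu\nu}\tg^{\alpha\beta}\nn_\alpha C_\beta$, we obtain
\begin{align}\label{Rexp}
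\cR_{\mu\nu}={}&\tilde R_{\mu\nu}-\tn_{(\mu}\Gamma_{\nu)}+\tn_{(\mu}F_{\nu)}-3\gamma_{\mu\nu}-3z^{-1}\Gamma^\lambda_{\mu\nu}\nn_\lambda-8\pi\,\partial_\mu\phi\,\partial_\nu\phi+\kappa\sigma\,\partial_{(\mu}t\;C_{\nu)}\nonumber\\
&-\tg_{\mu\nu}\Big[\tg^{\alpha\beta}\big(\gamma_{\alpha\beta}+z^{-1}\nn_\alpha F_\beta+4z^{-2}\nn_\alpha\nn_\beta\big)-4z^{-2}\Big].
\end{align}
As usual in a harmonic reduction, $\tilde R_{\mu\nu}-\tn_{(\mu}\Gamma_{\nu)}$ is the sum of $-\frac12\tg^{\alpha\beta}D_\alpha D_\beta h_{\mu\nu}$, a term built from the curvature of $m$ without derivatives of $h$, and a term quadratic in $Dh$.

\subsection{Regularity at the Boundary}

The inverse metric is $\tg^{-1}=m^{-1}+\sigma^2K_{\mu\nu}V^\mu\otimes V^\nu$, where the matrix $K=-U(1+\sigma^2m^{-1}U)^{-1}$ is a smooth function of $X$ and $U$. Define
\begin{equation}
P=-\partial_t^2+\Delta-16 .
\end{equation}

\begin{theorem}\label{thm:reg}
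There is a smooth function $\mathcal N$, regular at $\sigma=0$, such that for all fields of the form~(\ref{ansatz}) with $\tg$ non-degenerate,
\begin{equation}\label{regular}
\big(-2\sigma^{-2}\cR_{\mu\nu},\ \sigma^{-3}\Box_g\phi\big)=Pu+\sigma^2K_{\alpha\beta}V^\alpha V^\beta u-\mathcal N(t,X,u,V^\mu u).
\end{equation}
The operators on the right act on the Klein components of $u$ as on scalars.
\end{theorem}

\begin{proof}
Where $\sigma>0$ the $V^\mu$ span the tangent space, and~(\ref{regular}) defines $\mathcal N$. We must show that it extends smoothly to $\sigma=0$.

First take $f=0$ and $\kappa=0$. Appendix~\ref{app:lin} shows that the part of the left side that is linear in $u$ has components
\begin{equation}\label{linear}
\begin{aligned}
&PU_{ab}, &\qquad& PU_{0b}+2X^a\partial_tU_{ab}+U_{0b},\\
&P\Phi, && PU_{00}+4X^a\partial_tU_{0a}+2U_{aa}-4X^aX^bU_{ab}.
\end{aligned}
\end{equation}
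These have the required form.

For the nonlinear terms we count powers of $z$. Say that a tensor expression has \emph{order $k$} if its components in the coordinates $(z,x^i)$ are $z^k$ times smooth functions of $z$, $x^i$ and the variables $u$, $\partial_iu$, $z\partial_zu$. These variables are smooth combinations of $u$ and $V^\mu u$, because the $X^aV^b-X^bV^a$ generate rotations and $z\partial_z=-X_aV^a/|X|^2$. Every expression below is invariant under $z\to-z$ when these variables are held fixed. By~(\ref{conv}), a symmetric tensor of order $6$ therefore has Klein components equal to $\sigma^2$ times smooth functions of $(t,X,u,V^\mu u)$. So it suffices to show that the nonlinear terms, apart from the principal one, have order $6$.

The quantities $h$, $\phi$ and $\tg^{-1}-m^{-1}$ have order $4$, and $Dh$, $\Gamma^\lambda_{\mu\nu}$ and $d\phi$ have order $3$. Also $F_\mu=5z^{-1}h_{\mu\nu}m^{\nu\lambda}\nn_\lambda$. Consider the part of~(\ref{Rexp}) that is at least quadratic in $h$ and $\phi$. Each of its terms has at least two factors of $h$ or $\phi$, and the number of derivatives plus the number of factors $z^{-1}$ is at most two. Each term without second derivatives of $h$ thus has order $4+4-2=6$.

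The only other term is $-\frac12(\tg^{\alpha\beta}-m^{\alpha\beta})D_\alpha D_\beta h$. Insert $h=z^4U_{\mu\nu}dx^\mu dx^\nu$. Unless both derivatives fall on the scalars $U_{\mu\nu}$, the result again has order $6$. If both do, it is $-\frac12\sigma^4(K_{\alpha\beta}V^\alpha V^\beta U_{\mu\nu})dx^\mu dx^\nu$ up to terms of order $8$, because by~(\ref{bg}) the covariant derivative of one $V^\mu$ along another is a smooth multiple of a $V^\mu$. This is the principal term in~(\ref{regular}). The same count applies to
\begin{equation*}
\sigma^{-1}\Box_g\phi=\tg^{\alpha\beta}\big[D_\alpha D_\beta\phi-(\Gamma_\alpha+3z^{-1}\nn_\alpha)\partial_\beta\phi\big].
\end{equation*}

Now restore $f$. With $\tg$ replaced by $m$, its contribution to~(\ref{Rexp}) is
\begin{equation*}
\partial_{(\mu}\big(\sigma^3f_{\nu)}\big)+\sigma^3X^af_a\,(m_{\mu\nu}-\gamma_{\mu\nu}).
\end{equation*}
This is $\sigma^2$ times a function of the allowed type, since $m-\gamma=-dt^2$ and $\sigma\partial_a=\sigma V^a+X^aX_bV^b$. The corrections involving $h$ have order $9$. Finally, $C_\mu$ has order $3$ and is reflection invariant, so its Klein components are $\sigma$ times functions of the allowed type. The damping term is therefore allowed as well.
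\end{proof}

The coefficient $5$ in~(\ref{gauge}) makes the same operator $P$ act on every component, although $h_{ij}$, $h_{zi}$ and $h_{zz}$ fall off at three different rates.

The right side of~(\ref{regular}) makes sense on $\mathbb R\times\Omega^\sharp$. Its principal part is scalar, with inverse metric
\begin{equation}
-\partial_t^2+\gamma_{S^9}^{-1}+\sigma^2K_{\alpha\beta}V^\alpha\otimes V^\beta .
\end{equation}
For $y\neq0$ this equals $\tg^{-1}$ on the span of $dt$ and the $dX^a$, and it is the round metric on the orthogonal complement. At $y=0$ the last term vanishes. For admissible $U$ we thus have a smooth, $O(6)$-invariant quasilinear wave system.

Put $\Pi=(\partial_t-\beta^a\partial_a)u$ and $\bu=(u,\Pi)$. After multiplication by $\alpha^2$ the system takes the form
\begin{equation}\label{system}
\partial_t\bu=\cF(t,\bu)\equiv\Big(\beta^a\partial_au+\Pi,\ \ \beta^a\partial_a\Pi+\sigma^{-2}\partial_a\big(\sigma^2c^{ab}\partial_bu\big)+\mathcal M\Big).
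\end{equation}
On $\Omega^\sharp$, $\beta$ lifts to a smooth vector field and $c$ to a smooth positive definite inverse metric, both depending pointwise on $U$. The second-order term is the divergence $\operatorname{div}(c\,du)$ on $S^9$. The remainder $\mathcal M$ is a smooth function of $t$, the point of $S^9$, $u$, $\Pi$ and the gradient of $u$. By~(\ref{regular}), $\cF$ is also a smooth function of $t$, $X$ and the Klein derivatives of $\bu$.

\subsection{Generality of the Gauge}

Only the boundary behavior of~(\ref{gauge}) is rigid, and it excludes no solution. Expanding~(\ref{C}) gives
\begin{equation}\label{Cexp}
C_z=-2z^3\tr U+O(z^5),\qquad C_i=z^4\big(\nabla^jU_{ij}-\tfrac12\partial_i\tr U\big)+O(z^6),
\end{equation}
where $\nabla^j$ here is the connection of the boundary $\mathbb R\times S^3$.

\begin{proposition}\label{prop:univ}
Let $(g,\phi)$ be any solution of~(\ref{efe}) of the form~(\ref{ansatz}) on $[0,T]\times\Omega$. Then there are smooth functions $f_\mu(t,X)$ for which it satisfies $C_\mu=0$, and hence~(\ref{reduced}), in the given coordinates.
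\end{proposition}

\begin{proof}
Compute $C_\mu$ and $\cR_{\mu\nu}$ with $f=0$ and $\kappa=0$. Since $E_{\mu\nu}=0$,
\begin{equation*}
-\cR_{\mu\nu}=\tn_{(\mu}C_{\nu)}-z^{-1}\tg_{\mu\nu}\tg^{\alpha\beta}\nn_\alpha C_\beta .
\end{equation*}
By Theorem~\ref{thm:reg} this tensor satisfies~(\ref{conv}) with $k=2$. Write $C_z=a_3z^3+a_5z^5+O(z^7)$ and $C_i=b_iz^4+O(z^6)$. The $ij$ components are $-a_3z^2m_{ij}+O(z^4)$, so $a_3=0$. The $zz$ component is then $4a_5z^4+O(z^6)$, and the $zi$ components are $2b_iz^3+O(z^5)$. So $a_5=b_i=0$, and $f_\mu=\sigma^{-3}C_\mu$ is smooth. This choice cancels $C_\mu$ in~(\ref{C}).
\end{proof}

By~(\ref{Cexp}), the relations $a_3=b_i=0$ say that the stress tensor~(\ref{stress}) is traceless and conserved.

\subsection{Starting the Evolution}

Conversely, we may fix the gauge first and then evolve.

\begin{proposition}\label{prop:exist}
For any $f$, any $\kappa$ and any initial data set, there are unique smooth values of $\partial_tU_{0\mu}$ for which $C_\mu=0$ at $t=0$. With these values,~(\ref{system}) has a smooth admissible solution on some interval $[0,T]$. Any smooth admissible solution with these data satisfies $C_\mu=0$ and~(\ref{efe}) throughout its interval of existence.
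\end{proposition}

\begin{proof}
By~(\ref{Cexp}) and~(\ref{trace}), $\sigma^{-2}C_\mu$ is smooth at $t=0$. By~(\ref{C}), the unknowns enter $\sigma^{-2}C_a$ only through $\tg^{00}\partial_tU_{0a}$, and $\sigma^{-2}C_0$ only through $\frac12\tg^{00}\partial_tU_{00}$. This determines them.

Extend the data smoothly over the excised regions, keeping the lapse and the spatial metric positive. Standard theory for quasilinear wave systems~\cite{HKM} gives a unique smooth solution on $S^9$ for a short time, and uniqueness makes it $O(6)$-invariant. Restrict it to $\Omega$, where~(\ref{outflow}) persists for a short time. The last assertion is proved in Appendix~\ref{app:con}.
\end{proof}

\section{Numerical Scheme}\label{sec:num}

\subsection{Solution Method}

Let $\cV_N$ be the space of pairs $(u,\Pi)$ of polynomials in $X$. The degree is at most $N$ for the components $ab$ and the scalar, at most $N+1$ for the components $0a$, and at most $N+2$ for the component $00$. No boundary conditions are imposed.

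Let $\langle\,\cdot\,\rangle_N$ be a cubature rule for $\int_\Omega(\,\cdot\,)\,\sigma^2d^4X$, with positive weights and nodes in $\Omega$, that is exact up to degree $3N+4$. Such rules exist for every $\Omega$~\cite{Tch}, and for a ball or a spherical shell one may use product Gauss rules. For $\bv=(v,\varpi)$ and $\bv'=(v',\varpi')$ define
\begin{equation}\label{ip}
(\bv,\bv')_{U,N}=\big\langle c^{ab}(U)\,\partial_av\cdot\partial_bv'+v\cdot v'+\varpi\cdot\varpi'\big\rangle_N ,
\end{equation}
where the dot is the Euclidean product of components. We write $(\ ,\ )_U$ for the same form with exact integration, and $\|\cdot\|$ for its norm at $U=0$. This is the norm of $H^1\times L^2$ on $\Omega^\sharp$.

Let $\mathsf P^U_N$ be the projection onto $\cV_N$ that is orthogonal for~(\ref{ip}). The discrete right-hand side is
\begin{equation}
\cF_N(t,\bv)=\mathsf P^{U}_N\,\cF(t,\bv),\qquad \bv\in\cV_N ,
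\end{equation}
where $U$ is the metric part of $\bv$. Computing it takes point values at the nodes and the solution of a positive definite linear system. We start from $\bu^0=\mathsf P^0_N\bu(0)$, put $t_n=n\dt$, and use the third-order Runge--Kutta method of~\cite{SO}:
\begin{equation}\label{rk}
\begin{aligned}
\bv_1&=\bu^n+\dt\,\cF_N(t_n,\bu^n),\\
\bv_2&=\tfrac34\bu^n+\tfrac14\big[\bv_1+\dt\,\cF_N(t_n+\dt,\bv_1)\big],\\
\bu^{n+1}&=\tfrac13\bu^n+\tfrac23\big[\bv_2+\dt\,\cF_N(t_n+\tfrac12\dt,\bv_2)\big].
\end{aligned}
\end{equation}
We abbreviate this as $\bu^{n+1}=\Psi_N(t_n,\bu^n)$. There is no filter and no added dissipation.

\subsection{Discrete Estimates}

Set $\ell=1$ if nothing is excised, and $\ell=2$ otherwise. Call a quantity \emph{negligible} if it is $O(N^{-M})$ for every $M$, in every $C^k(\Omega)$ norm if it is a function. The following lemma is proved in Appendix~\ref{app:poly}.

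\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item[(i)] A polynomial $Q(X)$ of degree at most $N+2$ satisfies $\|Q\|_{H^{k+1}(\Omega^\sharp)}\le C_kN^\ell\|Q\|_{H^k(\Omega^\sharp)}$.
\item[(ii)] It also satisfies $\|Q\|_{C^k(\Omega)}\le C_kN^{p_k}\|Q\|_{L^2(\Omega^\sharp)}$, with $p_k$ depending only on $k$.
\item[(iii)] Suppose that the lift of $c(U)$ is uniformly comparable with $\gamma_{S^9}^{-1}$. Then~(\ref{ip}) defines a norm on $\cV_N$ that is uniformly equivalent to $\|\cdot\|$. Moreover, $\mathsf P^U_N\bv-\bv$ is negligible, uniformly for $\bv$ in bounded subsets of $C^\infty(\Omega)$.
\item[(iv)] Let $a$ lie in a bounded subset of $C^\infty(\Omega)$ and let $\deg Q\le2N+4$. Then the cubature error for $aQ$ is a negligible multiple of $\|Q\|_{C^0}$.
\end{enumerate}
\end{lemma}

\section{Results}\label{sec:res}

\subsection{Stability and Convergence}

\begin{theorem}\label{thm:conv}
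Let $\bu$ be a smooth admissible solution of~(\ref{system}) on $[0,T]\times\Omega$. There are constants $\lambda>0$, $N_0$ and $p$ such that the following holds for $N\ge N_0$, $0<\dt\le\lambda N^{-\ell}$ and $t_n\le T$.
\begin{enumerate}
\item[(a)] The iterates $\bu^n$ are well defined, and for all $k$ and $M$,
\begin{equation}
\|\bu^n-\bu(t_n)\|_{C^k(\Omega)}\le C_{k,M}\big(\dt^3+N^{-M}\big).
\end{equation}
\item[(b)] There is a Richardson expansion. That is, there are smooth $\be_3,\be_4,\dots$, independent of $N$ and $\dt$, such that for all $J$, $k$ and $M$,
\begin{equation}
\Big\|\bu^n-\bu(t_n)-\sum_{j=3}^J\dt^j\be_j(t_n)\Big\|_{C^k(\Omega)}\le C_{J,k,M}\big(\dt^{J+1}+N^{-M}\big).
\end{equation}
\item[(c)] Suppose that $\bu^0$ is perturbed by at most $\delta$, and the outcome of each step by at most $\delta\,\dt$, in the norm $\|\cdot\|$ on $\cV_N$. If $\delta\le N^{-p-1}$, then $\bu^n$ changes by at most $C\delta$ in that norm.
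\end{enumerate}
The constants are independent of $N$, $\dt$ and $n$.
\end{theorem}

\begin{proof}
Primes on $\cF$, $\cF_N$ and $\Psi_N$ denote derivatives with respect to the field.

\emph{Step 1: an approximate solution.} Let $\Psi$ be the step~(\ref{rk}) with $\cF$ in place of $\cF_N$, acting on smooth functions. It depends smoothly on $\dt$, and the order conditions give $\bu(t+\dt)-\Psi(t,\bu(t))=O(\dt^4)$ in $C^\infty$. For each $J$ we construct $\bw=\bu+\sum_{j=3}^J\dt^j\be_j$ with $\bw(0)=\bu(0)$ and
\begin{equation}\label{defect}
\bw(t+\dt)-\Psi(t,\bw(t))=O(\dt^{J+2})\qquad\text{in }C^\infty .
\end{equation}
Suppose that the left side equals $\dt^{j+1}\mathbf d_j(t)+O(\dt^{j+2})$. Adding $\dt^j\be_j$ to $\bw$ changes it by $\dt^{j+1}(\partial_t\be_j-\cF'(t,\bu)\be_j)+O(\dt^{j+2})$. So we solve
\begin{equation*}
\partial_t\be_j=\cF'(t,\bu)\be_j-\mathbf d_j,\qquad \be_j(0)=0 .
\end{equation*}
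After eliminating its second component, this is a linear wave system on $\Omega^\sharp$ with smooth invariant coefficients and scalar principal part. Extend the coefficients and the source invariantly to $S^9$, keeping the system hyperbolic, then solve and restrict. This gives a smooth $\be_j$ on $[0,T]\times\Omega$. No compatibility conditions arise, because there are no boundary conditions.

\emph{Step 2: consistency.} Put $\bw_N=\mathsf P^0_N\bw$. By Lemma~\ref{lem:poly}(iii), applied to one stage after another, the stages of $\Psi_N$ that start from $\bw_N(t_n)$ differ negligibly from the stages of $\Psi$ that start from $\bw(t_n)$. So do the right-hand sides evaluated on them. Also $\partial_t(\bw_N-\bw)$ is negligible. A step adds $\dt$ times a combination of those right-hand sides, so~(\ref{defect}) gives, for every $M$,
\begin{equation}\label{cons}
\|\bw_N(t_{n+1})-\Psi_N(t_n,\bw_N(t_n))\|\le C\dt\,\big(\dt^{J+1}+N^{-M}\big).
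\end{equation}

\emph{Step 3: the energy estimate.} Write $(\ ,\ )_n$ and $\|\cdot\|_n$ for $(\ ,\ )_U$ and its norm, with $U$ the exact solution at time $t_n$. These norms are uniformly equivalent to $\|\cdot\|$, and $\|\cdot\|_{n+1}\le(1+C\dt)\|\cdot\|_n$. For $\be=(v,\varpi)$, the form~(\ref{system}) gives
\begin{equation*}
\cF'(t_n,\bu(t_n))\be=\big(\beta\cdot dv+\varpi,\ \beta\cdot d\varpi+\operatorname{div}(c\,dv)\big)+\mathcal B\be ,
\end{equation*}
where $\mathcal B$ is bounded on $H^1\times L^2$. This is where Theorem~\ref{thm:reg} is needed. Integration by parts on $\Omega^\sharp$ gives, up to the constant in the volume element,
\begin{equation*}
(\cF'\be,\be)_n=\oint\Big[\tfrac12(\beta\cdot s)\big(c(dv,dv)+|\varpi|^2\big)+\varpi\cdot c(dv,s)\Big]+O(\|\be\|^2).
\end{equation*}
The surface integral runs over the excision surfaces only. It is non-positive by~(\ref{outflow}) and the Cauchy--Schwarz inequality.

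Define $A_n$ on $\cV_N$ by $(A_n\be,\bq)_n=(\cF'(t_n,\bu(t_n))\be,\bq)_n$ for all $\bq\in\cV_N$. The operator $\cF'$ is bounded from $H^2\times H^1$ to $H^1\times L^2$. With Lemma~\ref{lem:poly}(i) we get a constant $C_0$, depending only on $\bu$ and the system, such that
\begin{equation}\label{An}
(A_n\be,\be)_n\le C_0\|\be\|_n^2,\qquad \|A_n\|_n\le C_0N^\ell .
\end{equation}
We take $\lambda=1/(2C_0)$.

\emph{Step 4: the linearized step.} Let $(t,\bv)$ be one of the stages of $\Psi_N$ that start from $\bw_N(t_n)$, and let $U$ be the metric part of $\bv$. By Step 2, $\bv$ is bounded in $C^\infty$ and differs from $\bu(t_n)$ by $O(\dt)$ plus a negligible term. Differentiate the relation $(\cF_N-\cF,\bq)_{U,N}=0$ in the direction $\be\in\cV_N$. The variation of $c^{ab}(U)$ in the inner product multiplies $\cF_N-\cF$, which is negligible. By Lemma~\ref{lem:poly}(ii) and (iv), the cubature sums may then be replaced by integrals. Hence, for every $M$,
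\begin{equation*}
(\cF_N'\be,\bq)_U=(\cF'(t,\bv)\be,\bq)_U+O(N^{-M})\big(\|\be\|+\|\cF_N'\be\|\big)\|\bq\| .
\end{equation*}
In particular $\|\cF_N'\|\le CN^\ell$. Replacing $(t,\bv)$ by $(t_n,\bu(t_n))$ in the coefficients of the operator and of the inner product costs $O((\dt+N^{-M})N^\ell)=O(1)$. So $\|\cF_N'-A_n\|\le C$ at all three stages, and
\begin{equation}
\Psi_N'(t_n,\bw_N(t_n))=R(B)+O(\dt),\qquad B=\dt\,(A_n-C_0),\qquad R(x)=1+x+\tfrac12x^2+\tfrac16x^3 .
\end{equation}

By~(\ref{An}), $\|B\|_n\le1$ and the quadratic form $[\be]=-2(B\be,\be)_n$ is non-negative. Tadmor's estimate~\cite{Tad} now gives $\|R(B)\|_n\le1$. For completeness, expansion shows that
\begin{equation*}
\|R(B)\be\|_n^2=\|\be\|_n^2-\big[\be+\tfrac12B\be+\tfrac16B^2\be\big]-\tfrac1{12}\big[B\be+B^2\be\big]+\tfrac1{36}\Big(\big[B^2\be\big]+\|B^3\be\|_n^2-3\|B^2\be\|_n^2\Big),
\end{equation*}
and the last term is non-positive when $\|B\|_n\le1$.

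\emph{Step 5: the nonlinear step.} The map $\cF_N$ evaluates smooth functions of finitely many derivatives at the nodes, and then inverts a uniformly positive form. By Lemma~\ref{lem:poly}(ii) and (iii), its first two derivatives are bounded by a fixed power of $N$ as long as its argument stays $C^3$-close to the stages above. Composing the three stages, and using Lemma~\ref{lem:poly}(ii) again, we find an exponent $p$ independent of $J$ with the following property. For large $N$, the map $\Psi_N(t_n,\cdot)$ is defined on the ball of radius $N^{-p}$ about $\bw_N(t_n)$, and $\|\Psi_N''\|\le C\dt\,N^p$ there. Together with Step 4, this shows that on that ball
\begin{equation}\label{lip}
\|\Psi_N(t_n,\bv)-\Psi_N(t_n,\bv')\|_{n+1}\le(1+C\dt)\,\|\bv-\bv'\|_n .
\end{equation}

Take $J,M>p$. We have $\bu^0=\bw_N(0)$. As long as $\bu^n$ stays in the ball,~(\ref{cons}),~(\ref{lip}) and the discrete Gronwall inequality give
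\begin{equation}
\|\bu^n-\bw_N(t_n)\|\le C\big(\dt^{J+1}+N^{-M}\big).
\end{equation}
Since $\dt\le\lambda/N$, the right side is below $\frac12N^{-p}$ for large $N$. By induction the bound holds for all $t_n\le T$. One choice of $J$ and $M$ fixes $N_0$, and~(\ref{lip}) then gives (c).

Passing to the $C^k$ norm costs a factor $N^{p_k}\le C\dt^{-p_k}$. As $J$ and $M$ are arbitrary, this factor is absorbed by increasing them, which proves (b) and hence (a). The finitely many $N\ge N_0$ that are too small for a larger $J$ or $M$ affect only the constants.
\end{proof}

\subsection{The Boundary Stress Tensor}

The bounds of Theorem~\ref{thm:conv} hold on the closed domain, so nothing has to be extrapolated. Define $T^n_{ij}$ by~(\ref{stress}) with $\bu^n$ in place of $\bu$.

\begin{corollary}\label{cor}
Consider either of the following cases.
\begin{enumerate}
\item[(1)] An initial data set of any size, evolved with any $f$ and $\kappa$ as in Proposition~\ref{prop:exist}, on any interval $[0,T]$ on which the solution is smooth and admissible.
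\item[(2)] Any admissible solution of~(\ref{efe}) of the form~(\ref{ansatz}) on $[0,T]\times\Omega$, with $f$ as in Proposition~\ref{prop:univ}.
\end{enumerate}
Under the conditions on $N$ and $\dt$ in Theorem~\ref{thm:conv}, the scheme converges to a solution of the Einstein-scalar equations, and for all $k$ and $M$,
\begin{equation}
\big\|T^n_{ij}-\langle T_{ij}\rangle_{\rm CFT}(t_n)\big\|_{C^k(S^3)}\le C_{k,M}\big(\dt^3+N^{-M}\big).
\end{equation}
The same bound holds for the boundary value of $\Phi$, for the GH constraints, and for the trace and divergence of $T^n_{ij}$, with time derivatives computed from $\Pi$.
\end{corollary}

\begin{proof}
In both cases the exact solution satisfies~(\ref{system}),~(\ref{efe}) and $C_\mu=0$. Each quantity listed is a smooth function of $t$, $X$ and finitely many spatial derivatives of $\bu$. Apply Theorem~\ref{thm:conv}(a).
\end{proof}

Case (2) includes black holes. For AdS-Schwarzschild, $g-\hat g$ has the form $\sigma U+\frac12\psi\,d\sigma^2$ near the boundary, so~(\ref{shift}) applies. With slices that cross the future horizon, a sphere of constant radius inside the horizon satisfies~(\ref{outflow}). The corollary then holds for every $T$.

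\subsection{Perturbations of Pure AdS$_5$}

The constants in Theorem~\ref{thm:conv} may grow with $T$. Since AdS confines waves, one would like to know that the formulation does not introduce growing modes of its own. About pure AdS$_5$ it introduces none, even among solutions that violate the constraints.

\begin{theorem}\label{thm:ads}
Let nothing be excised, take $f=0$ and $\kappa=0$, and linearize about $\bu=0$. The system $\partial_t\bu=\cF_N'\bu$ is diagonalizable, and its solutions solve the linearized continuum equations exactly. Its frequencies have the form $\pm(k+4)$ or $\pm\sqrt{(k+4)^2-1}$ with integer $k\ge0$. If $\dt\le\sqrt3/(N+6)$, the linearized scheme satisfies $\|\bu^n\|\le C\|\bu^0\|$ for all $n\ge0$, with an absolute constant $C$.
\end{theorem}

\begin{proof}
The degrees in $\cV_N$ were chosen so that the system~(\ref{linear}) preserves $\cV_N$. Hence $\cF_N'=\cF'$ on $\cV_N$. Let $\omega=\sqrt{16-\Delta}$, which equals $k+4$ on harmonics of degree $k$, so that $P=-\partial_t^2-\omega^2$. Multiplication by $X^a$ splits as $X^a_++X^a_-$, where $X^a_\pm$ change the degree by $\pm1$ and have $L^2$ norm at most one.

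On a homogeneous harmonic polynomial of degree $k$ in $\mathbb R^{10}$ we have $X_-^a=\partial_a/(2\omega)$ and $X^a_+=X^a-(|X|^2+|y|^2)\partial_a/(2\omega)$. For symmetric $\xi_{ab}$ of degree $k$, with $\omega=k+4$, these formulas give
\begin{equation}\label{nores}
2(\omega+1)X^b_-X^a_+\xi_{ab}-2(\omega-1)X^b_+X^a_-\xi_{ab}=\xi_{aa}.
\end{equation}
We claim that the general solution of the metric equations in~(\ref{linear}) is
\begin{equation}\label{diag}
\begin{aligned}
U_{ab}&=\xi_{ab},\qquad U_{0b}=\eta_b+(X^a_+-X^a_-)\,\omega^{-1}\partial_t\xi_{ab},\\
U_{00}&=\chi-(X^a_+X^b_++X^a_-X^b_-)\xi_{ab}+2\big[X^b_+(1+\omega)^{-1}+X^b_-(1-\omega)^{-1}\big]\partial_t\eta_b ,
\end{aligned}
\end{equation}
where $P\xi_{ab}=(P+1)\eta_b=P\chi=0$.

To check this, take $\xi$ of degree $k$, so that $\partial_t^2\xi=-\omega^2\xi$. The operator $P+1$ multiplies $X_\pm\partial_t\xi$ by $\mp2\omega$, which verifies the equation for $U_{0b}$. The source in the equation for $U_{00}$ is then
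\begin{equation*}
-4(\omega+1)X^bX^a_+\xi_{ab}+4(\omega-1)X^bX^a_-\xi_{ab}+2\xi_{aa}.
\end{equation*}
Its part of degree $k$ would be resonant, but vanishes by~(\ref{nores}). Its parts of degree $k\pm2$ are cancelled by the $\xi$ terms of $U_{00}$, on which $P$ acts as $-4(1\pm\omega)$. For $\eta$ of degree $k$, the operator $P$ multiplies $X_\pm\partial_t\eta$ by $-2(1\pm\omega)$, which cancels the source $4X^b\partial_t\eta_b$.

On Cauchy data,~(\ref{diag}) is a triangular map with unit diagonal. It preserves $\cV_N$, and it and its inverse are bounded in the norm $(\|\omega u\|_{L^2}^2+\|\partial_tu\|_{L^2}^2)^{1/2}$, which is equivalent to $\|\cdot\|$. This proves the claim. In the variables $\xi,\eta,\chi,\Phi$ the system is a sum of oscillators with the stated frequencies, none above $N+6$. Finally, $|R(ix)|^2=1-x^4/12+x^6/36\le1$ for $x^2\le3$, so a step does not increase the energy of any oscillator.
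\end{proof}

\section{Conclusion}

We have given a GH scheme for asymptotically AdS$_5$ spacetimes that needs no symmetry, allows excision, and provably converges up to the conformal boundary. The boundary stress tensor converges at third order in time and faster than any power in space. The cancellations that earlier codes had to maintain numerically hold here as identities.

The results have limits. They concern the scheme of Sec.~\ref{sec:num}, which has not been implemented, and do not establish convergence of the finite difference codes of~\cite{BPG,BFKR,BFR}. Convergence holds for as long as the exact solution is smooth and admissible in the chosen gauge, and we do not claim that a given $f$ avoids coordinate singularities forever. The excision surfaces are held fixed in the coordinates.

The proof of Theorem~\ref{thm:reg} also uses the dimension. With a $d$-dimensional boundary the nonlinear terms are $O(z^{2d-2})$, while $h_{zz}=O(z^{d+2})$, so the count requires $d\ge4$. The lift requires $d$ to be even. AdS$_4$ would therefore need a further idea, as would matter that deforms the boundary theory.

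\appendix

\section{The Linearized Equations}\label{app:lin}

Here $f=0$ and $\kappa=0$, indices are raised with $m$, and $\Box=D^\alpha D_\alpha$. Products of one-forms are symmetrized. Put $b_\mu=h_{\mu\nu}\nn^\nu$ and $\tau=\gamma^{\alpha\beta}h_{\alpha\beta}$. The curvature of $m$ is $\gamma_{\mu\nu}\gamma_{\alpha\beta}-\gamma_{\mu\beta}\gamma_{\alpha\nu}$, with indices in the order $\mu\alpha\nu\beta$. The Lichnerowicz formula gives
\begin{equation*}
\delta\big(\tilde R_{\mu\nu}-\tn_{(\mu}\Gamma_{\nu)}\big)=-\tfrac12\Box h_{\mu\nu}-\tau\gamma_{\mu\nu}+(\gamma h\gamma)_{\mu\nu}+3\gamma_{(\mu}{}^\alpha h_{\nu)\alpha}.
\end{equation*}
By~(\ref{bg}),
\begin{equation*}
\nn_\lambda\,\delta\Gamma^\lambda_{\mu\nu}=D_{(\mu}b_{\nu)}+z\gamma_{(\mu}{}^\alpha h_{\nu)\alpha}-\tfrac12D_\nn h_{\mu\nu}.
\end{equation*}
The square bracket in~(\ref{Rexp}) vanishes on the background, and with $F=5b/z$ its variation is $-\tau+z^{-2}h(\nn,\nn)$. Therefore
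\begin{equation}\label{dR}
\delta\cR=-\tfrac12\Box h+\tfrac3{2z}D_\nn h+\tfrac2zDb-\tfrac5{z^2}\,dz\;b-\tfrac1{z^2}h(\nn,\nn)\,m+\gamma h\gamma-\tau\,dt^2 ,
\end{equation}
where $Db$ is symmetrized. For any tensor $U$,~(\ref{bg}) also gives
\begin{equation}\label{conj}
\big(\Box-3z^{-1}D_\nn\big)(z^4U)=z^4\big(\Box+5z^{-1}D_\nn-16\big)U .
\end{equation}
On scalars the last operator is $P$. This gives the equation for $\Phi$.

For the metric, abbreviate
\begin{equation*}
Y=X^aU_{a\nu}dx^\nu,\qquad S=U_{a\nu}dX^adx^\nu,\qquad Z=X^a\partial_bU_{a\nu}\,dX^bdx^\nu,\qquad U_{XX}=X^aX^bU_{ab}.
\end{equation*}
Then $b=-z^5Y$. From $D\,dX^a=-X^a\gamma$ and $\Box\,dX^a=-dX^a$ we find
\begin{align*}
\Box U&=(\Box U_{\mu\nu})dx^\mu dx^\nu-4Z-2S+2U_{XX}\gamma,\\
D_\nn U&=(\nn^\alpha\partial_\alpha U_{\mu\nu})dx^\mu dx^\nu-2\,dz\,Y,\\
DY&=Z+dt\,\partial_tY+S-U_{XX}\gamma .
\end{align*}
The terms of~(\ref{dR}), divided by $z^4$, are then
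\begin{align*}
-\tfrac12\Box h+\tfrac3{2z}D_\nn h:&\quad -\tfrac12(PU_{\mu\nu})dx^\mu dx^\nu+2Z+S-U_{XX}\gamma+5z^{-1}dz\,Y,\\
\tfrac2zDb:&\quad -2Z-2\,dt\,\partial_tY-2S+2U_{XX}\gamma-10z^{-1}dz\,Y,\\
-\tfrac5{z^2}dz\;b-\tfrac1{z^2}h(\nn,\nn)m:&\quad 5z^{-1}dz\,Y-U_{XX}m,\\
\gamma h\gamma-\tau\,dt^2:&\quad U_{ab}dX^adX^b-(U_{aa}-U_{XX})dt^2 .
\end{align*}
The terms $z^{-1}dz\,Y$, $\gamma$ and $m$ have singular Klein components, and $Z$ is not expressible smoothly through the $V^\mu U$. In the sum, $Z$ and $z^{-1}dz\,Y$ cancel, and $\gamma$ and $m$ combine into $\gamma-m=dt^2$. What remains is
\begin{equation}
-2z^{-4}\delta\cR=(PU_{\mu\nu})dx^\mu dx^\nu+4\,dt\,\partial_tY+2U_{0a}\,dt\,dX^a+(2U_{aa}-4U_{XX})\,dt^2 ,
\end{equation}
whose components are~(\ref{linear}). As a check, the lowest graviton mode $U=e^{-4it}\epsilon_{ab}(dX^a-iX^adt)(dX^b-iX^bdt)$, with $\epsilon_{ab}$ constant, symmetric and traceless, solves these equations.

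\section{Propagation of the Constraints}\label{app:con}

Let $\bu$ be a smooth admissible solution with the data of Proposition~\ref{prop:exist}. Indices are now raised with $\tg$. Equation~(\ref{reduced}) says that
\begin{equation}\label{EC}
E_{\mu\nu}=\tn_{(\mu}C_{\nu)}-z^{-1}\tg_{\mu\nu}\nn^\alpha C_\alpha-\kappa\sigma\,\partial_{(\mu}t\;C_{\nu)} .
\end{equation}
At $t=0$ we have $C_\nu=0$, so $E_{\mu\nu}=\partial_{(\mu}t\;\partial_tC_{\nu)}$ there. The Hamiltonian and momentum constraints then reduce to $\tg^{00}\partial_tC_\nu=0$.

Since $\Box_g\phi=0$, the Bianchi identity takes the form
\begin{equation*}
\tn^\mu E_{\mu\nu}-\tfrac12\tn_\nu E^\mu{}_\mu-3z^{-1}\nn^\mu E_{\mu\nu}=0 .
\end{equation*}
Insert~(\ref{EC}). The terms $z^{-1}\nn^\mu\tn_\nu C_\mu$ cancel, and we are left with
\begin{equation}
\tilde\Box C_\nu-\frac3z\,\nn^\mu\tn_\mu C_\nu+\frac3{z^2}\,\nn_\nu\nn^\mu C_\mu+\Big(\tilde R_\nu{}^\mu+\frac3z\tn_\nu\nn^\mu\Big)C_\mu=O\big(z^2|DC|+z|C|\big).
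\end{equation}
The right side collects the terms with $\kappa$. Norms are taken in the Riemannian metric $dt^2+\gamma$, which $D$ preserves.

In this norm $\tg-m=O(z^4)$, $\Gamma=O(z^3)$, $D\Gamma=O(z^2)$ and $\tn\nn=O(z)$. Hence $W=z^{-3/2}C$ satisfies
\begin{equation}\label{W}
\tg^{\alpha\beta}D_\alpha D_\beta W-z^{-2}\mathsf MW=O(|W|+|DW|),\qquad \mathsf M_\nu{}^\mu=\tfrac{15}4\delta_\nu^\mu-3\,\nn_\nu\,m^{\mu\alpha}\nn_\alpha .
\end{equation}
The matrix $\mathsf M$ is symmetric and time independent, and $\mathsf M\ge\frac34$ by~(\ref{bg}). With $D_0=D_{\partial_t-\beta}$, define
\begin{equation*}
\mathcal E(t)=\frac12\int_\Omega\Big[\alpha^{-2}|D_0W|^2+\alpha^{-2}c^{ab}\langle D_aW,D_bW\rangle+z^{-2}\langle W,\mathsf MW\rangle\Big]\,d{\rm vol}_\gamma .
\end{equation*}
By~(\ref{Cexp}), $W=O(z^{3/2})$ and $DW=O(z^{1/2})$, so $\mathcal E$ is finite.

Multiply~(\ref{W}) by $D_0W$ and integrate over the region $z\ge\epsilon$. The flux through $z=\epsilon$ is $O(\epsilon)$. The flux through the excision surfaces has the favorable sign by~(\ref{outflow}). Since $\beta=O(z^4)$, the derivative $D_0(z^{-2}\mathsf M)$ is bounded, and the other error terms are bounded by the energy density. Letting $\epsilon\to0$ gives $\mathcal E(t)\le\mathcal E(0)+{\rm const}\int_0^t\mathcal E$. As $\mathcal E(0)=0$, it follows that $C_\mu=0$, and then $E_{\mu\nu}=0$ by~(\ref{EC}).

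\section{Polynomial Estimates}\label{app:poly}

We prove Lemma~\ref{lem:poly}.

(i) Rotations of $S^9$ span its tangent spaces and preserve the degree of polynomials on $\mathbb R^{10}$. It thus suffices to treat $k=0$ for all polynomials on $\mathbb R^{10}$ of degree at most $N+2$. On the whole sphere the bound follows from the eigenvalues of the Laplacian.

With excision we use the Markov inequality on arcs~\cite{Lub}: a trigonometric polynomial $Q$ of degree $n$ satisfies $\|Q'\|_{L^2(I)}\le Cn^2|I|^{-1}\|Q\|_{L^2(I)}$ on any arc $I$. The domain $\Omega^\sharp$ has a smooth boundary. So there is $\delta_0>0$ such that from each of its points a cone of directions, of fixed opening, gives geodesic segments of length $\delta_0$ inside it. The average of the squared directional derivative over this cone controls $|\nabla Q|^2$.

Integrate over $\Omega^\sharp$, and write the invariant measure on the unit tangent bundle as arc length times the measure on great circles. Then $\int|\nabla Q|^2$ is controlled by the integrals of $|Q'|^2$ over those arcs of great circles in $\Omega^\sharp$ whose length is at least $\delta_0$. On each arc $Q$ is a trigonometric polynomial of degree at most $N+2$. The Markov inequality now gives $\int|\nabla Q|^2\le CN^4\int|Q|^2$.

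(ii) Iterate (i) and use Sobolev embedding on $\Omega^\sharp$. For an even function of $z$, the $C^{2k}$ norm in $z$ controls the $C^k$ norm in $\sigma$. So the $C^{2k}(\Omega^\sharp)$ norm controls the $C^k(\Omega)$ norm.

(iii) For $\bv\in\cV_N$, the integrand of $(\bv,\bv)_{0,N}$ is a polynomial of degree at most $2N+4$, so $(\bv,\bv)_{0,N}=\|\bv\|^2$. The weights are positive, so the pointwise comparison of $c^{ab}$ with $m^{ab}$ gives the equivalence of norms.

A smooth function on $\Omega$ extends smoothly to a cube. By Jackson's theorem it is therefore approximated, with negligible error, by polynomials of degree at most $N$. If $\bq\in\cV_N$ approximates $\bv$ in this way, then $\mathsf P^U_N\bv-\bq=\mathsf P^U_N(\bv-\bq)$. This has negligible norm, because the projection is orthogonal and the weights have a fixed sum. By (ii) it is negligible in every $C^k$ norm.

(iv) Approximate $a$ with negligible error by a polynomial of degree at most $N$. The rule is exact on the product of that polynomial with $Q$, and the remainder is controlled by the fixed sum of the weights.

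\end{document}
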